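\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Strichartz estimates for a Benjamin--Ono equation]{On the Strichartz estimates for the higher dimensional Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Benjamin--Ono equation, Strichartz estimates, van der Corput's lemma}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Strichartz estimates of Hickman, Linares, Ria\~no, Rogers and Wright for the equation $\partial_t v=\mathcal{R}_1\Delta v$ in $\R^d$, $d\ge2$. After an explicit change of the radial variable, the third derivative of the relevant phase is, up to sign, a sum of positive terms. The optimal decay of the kernel then follows from van der Corput's third derivative test, in all dimensions at once and without locating any stationary point.
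\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\mathcal{R}_1=-(-\Delta)^{-1/2}\partial_{x_1}$ be the first Riesz transform. We are concerned with the initial value problem
\begin{equation}\label{LHBO}\tag{LHBO}
\begin{cases}
\partial_t v=\mathcal{R}_1\Delta v,\qquad x\in\R^d,\ t\in\R,\\
v(x,0)=f(x),
\end{cases}
\end{equation}
whose solution is
$$
e^{t\mathcal{R}_1\Delta}f(x)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{i[x\cdot\xi+t\xi_1|\xi|]}\widehat f(\xi)\,d\xi.
$$
This is the linear part of the higher dimensional Benjamin--Ono equation $\partial_tu-\mathcal{R}_1\Delta u+u\partial_{x_1}u=0$. Hickman, Linares, Ria\~no, Rogers and Wright~\cite{HLRRW} determined the Strichartz estimates for~\eqref{LHBO} and based their local well-posedness theory for the nonlinear equation on them.

The difficulty lies in the decay of the frequency-localized kernel, because the Hessian of $\xi_1|\xi|$ degenerates. In~\cite[Proposition 3.1]{HLRRW} the kernel is reduced to a radial integral, which is estimated by three different arguments, for $d\ge4$, $d=3$ and $d=2$. The second locates and separates the critical points of the phase. The third rests on nested decompositions, with several small parameters, into regions where the first, second or third derivative of the phase is large.

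Schippa~\cite{S} adapted the arguments for $d\ge3$ to the symbols $\xi_1|\xi|^a$, and noted that the decay in these dimensions also follows from~\cite[Proposition 4.7]{KT}. General results on the rank of the Hessian, which go back to Littman~\cite{L}, give only $|t|^{-1/2}$ near the degenerate frequencies when $d=2$. To reach the correct rate by that route, one must also determine the type of the degeneracy and use stationary phase with parameters.

We start from the radial integral of~\cite{HLRRW} and show that, in a suitable variable, its phase has a large third derivative \emph{everywhere}. This one fact replaces all of the case analysis.

\subsection{Main Result}
Throughout, we set
$$
\beta:=1\quad\text{if } d\ge3,\qquad\qquad \beta:=5/6\quad\text{if } d=2,
$$
and $\|f\|_{\dot H^s}:=\|(-\Delta)^{s/2}f\|_{L^2}$. The following is~\cite[Theorem 1.1]{HLRRW}.

\begin{theorem}\label{main}
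Let $d\ge2$, $1\le q<\infty$, $1\le r\le\infty$ and $s\in\R$. There is a constant $C\equiv C(d,q,r)$ such that
\begin{equation}\label{str}
\|e^{t\mathcal{R}_1\Delta}f\|_{L^r_t(\R,L^q_x(\R^d))}\le C\,\|f\|_{\dot H^s(\R^d)}
\end{equation}
for all $f\in\dot H^s(\R^d)$ if and only if
\begin{equation}\label{adm}
\frac1r\le\beta\Big(\frac12-\frac1q\Big)\qquad\text{and}\qquad s=d\Big(\frac12-\frac1q\Big)-\frac2r.
\end{equation}
\end{theorem}

We add three comments.
\begin{enumerate}
\item The inequality in~\eqref{adm} reads $\frac2q+\frac2r\le1$ when $d\ge3$ and $\frac{10}q+\frac{12}r\le5$ when $d=2$. As in~\cite{HLRRW}, we take $q$ finite in all dimensions; with $q=r=\infty$ the estimate is false.
\item The new ingredient is Lemma~\ref{key}. Its change of variables is Euler's classical substitution for $\sqrt{u^2+b^2}$, composed with a power that is chosen to make the third derivative one-signed. The passage from decay to~\eqref{str} is the usual $TT^*$ argument (see~\cite{T,KeT}). The two Knapp-type examples that prove necessity are those of~\cite{HLRRW}, presented together.
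\item No result of~\cite{HLRRW} is assumed. The only oscillatory integral estimates that we quote are the asymptotics of the Fourier transform of the sphere and van der Corput's lemma, both of which are also used there.
\end{enumerate}

The next section contains the decay estimate, and the last section deduces Theorem~\ref{main}. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the dimension, the exponents and the cut-off function, and $A\sim B$ if $A\lesssim B\lesssim A$.

\section{The oscillatory integral}

We first state the two textbook facts that we need. If $\sigma$ is surface measure on $\mathbb{S}^{d-1}$, then $\widehat\sigma$ is even and bounded. Moreover, there are smooth functions $m_\pm$ on $[1,\infty)$ such that, for $|y|=\tau\ge1$,
\begin{equation}\label{sphere}
\widehat\sigma(y)=\sum_\pm e^{\pm i\tau}m_\pm(\tau),\qquad |m_\pm(\tau)|+\tau|m_\pm'(\tau)|\lesssim\tau^{-(d-1)/2};
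\end{equation}
see~\cite[Corollary 4.16]{MS}. Van der Corput's lemma~\cite[Chapter VIII, \S1.2]{Stein} states that if $\phi$ is smooth and real with $|\phi'''|\ge\mu>0$ on a bounded interval $J$, and $g\in C^1(J)$, then
\begin{equation}\label{vdc}
\Big|\int_Je^{i\phi(w)}g(w)\,dw\Big|\le C\mu^{-1/3}\Big(\sup_J|g|+\int_J|g'|\Big)
\end{equation}
with an absolute constant $C$.

\begin{prop}\label{decay}
Let $d\ge2$ and let $\psi$ be a smooth function supported in $[1/2,2]$. Then
$$
I(x,t):=\int_{\R^d}\psi(|\xi|)\,e^{i[x\cdot\xi+t\xi_1|\xi|]}d\xi
$$
satisfies $|I(x,t)|\lesssim(1+|t|)^{-\beta}$ for all $x\in\R^d$ and $t\in\R$.
\end{prop}

Write $x=(x_1,x')$. Since $I$ is bounded and continuous, and $I(x,-t)=I(-x,t)$, we may suppose that $t\ge1$ and $b:=|x'|>0$. In polar coordinates $\xi=\rho\omega$,
\begin{equation}\label{polar}
I(x,t)=\int_{1/2}^2\psi(\rho)\rho^{d-1}\,\widehat\sigma\big(\rho(x+t\rho e_1)\big)\,d\rho.
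\end{equation}
By~\eqref{sphere}, the phase that governs this integral is
$$
\phi:=\rho R,\qquad\text{where}\quad R:=|x+t\rho e_1|=\sqrt{(x_1+t\rho)^2+b^2}.
$$
We replace $\rho$ by a new variable $w>0$, setting
\begin{equation}\label{sub}
x_1+t\rho=\frac{Q-P}{2},\qquad P:=bw^{3/2},\quad Q:=bw^{-3/2}.
\end{equation}
Then $w\mapsto\rho$ is a decreasing bijection from $(0,\infty)$ onto $\R$ and, as $PQ=b^2$,
\begin{equation}\label{jac}
R=\frac{P+Q}{2},\qquad \frac{d\rho}{dw}=-\frac{3R}{2tw}.
\end{equation}

\begin{lemma}\label{key}
As a function of $w$, the phase satisfies
$$
-w^3\phi'''(w)\ge\frac{3}{16}\Big(R+\frac{R^2}{t}\Big)\qquad\text{whenever }\rho\ge1/2.
$$
\end{lemma}

\begin{proof}
By~\eqref{sub} and~\eqref{jac},
$$
t\phi=\frac{Q^2-P^2}{4}-x_1\frac{P+Q}{2}.
$$
The operator $-w^3\frac{d^3}{dw^3}$ multiplies $w^\alpha$ by $-\alpha(\alpha-1)(\alpha-2)$, so it multiplies $P^2$, $P$, $Q$, $Q^2$ by $-6$, $\frac38$, $\frac{105}8$, $60$ respectively. Thus
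$$
-tw^3\phi'''=\frac{60Q^2+6P^2}{4}-x_1\frac{3P+105Q}{16}.
$$
Substituting $-x_1=t\rho+\frac12(P-Q)$ and dividing by $t$, we obtain
\begin{equation}\label{identity}
-w^3\phi'''=\rho\,\frac{3P+105Q}{16}+\frac{51P^2+102PQ+375Q^2}{32t}.
\end{equation}
Since $P+Q=2R$, the right-hand side is at least $\frac38\rho R+\frac{51}{8}R^2/t$.
\end{proof}

Any exponent in $(1,2)$ could replace $3/2$ in~\eqref{sub}. These are exactly the positive exponents for which all five coefficients in~\eqref{identity} are positive.

\begin{proof}[Proof of Proposition~\ref{decay}]
We decompose~\eqref{polar} dyadically in $R$. Where $R<2$ we have $|x_1+t\rho|<2$, so this part contributes $O(t^{-1})$.

Let $\lambda\in\{2,4,8,\ldots\}$. The set of $w$ for which $1/2\le\rho\le2$ and $\lambda\le R<2\lambda$ is the union of at most two intervals, one on each side of $w=1$. Let $J$ be one of them. Both $\rho$ and $R$ are monotone on $J$. Moreover, $\max(P,Q)\in[\lambda,4\lambda]$ on $J$, so that $J\subset[w_0,4w_0]$ for some $w_0>0$. As $\phi\ge1$ on $J$, formulas~\eqref{sphere} and~\eqref{jac} show that the contribution of $J$ to~\eqref{polar} is
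\begin{equation}\label{piece}
\frac{3}{2t}\sum_\pm\int_Je^{\pm i\phi(w)}a_\pm(\rho,R)\,\frac{dw}{w},\qquad a_\pm(\rho,R):=\psi(\rho)\rho^{d-1}R\,m_\pm(\rho R).
\end{equation}
By~\eqref{sphere}, on $[1/2,2]\times[\lambda,2\lambda]$ we have
$$
|a_\pm|+|\partial_\rho a_\pm|+\lambda|\partial_Ra_\pm|\lesssim\lambda^{(3-d)/2}.
$$
Since $\rho$, $R$ and $1/w$ are monotone on $J$, it follows that the supremum and the total variation of $a_\pm/w$ on $J$ are $O(w_0^{-1}\lambda^{(3-d)/2})$. By Lemma~\ref{key}, we have $|\phi'''|\gtrsim w_0^{-3}(\lambda+\lambda^2/t)$ on $J$. We apply~\eqref{vdc} to~\eqref{piece}, where the powers of $w_0$ cancel, and sum over $\lambda$:
$$
|I(x,t)|\lesssim\frac1t+\frac1t\sum_{\lambda=2,4,8,\ldots}\lambda^{(3-d)/2}\Big(\lambda+\frac{\lambda^2}{t}\Big)^{-1/3}.
$$
If $d\ge3$, the terms are at most $\lambda^{-1/3}$ and the sum is $O(1)$. If $d=2$, they are at most $\min(\lambda^{1/6},t^{1/3}\lambda^{-1/6})$ and the sum is $O(t^{1/6})$. Hence $|I(x,t)|\lesssim t^{-\beta}$.
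\end{proof}

\section{Proof of Theorem~\ref{main}}

We abbreviate $U(t):=e^{t\mathcal{R}_1\Delta}$. Both implications use the scaling identity
\begin{equation}\label{scale}
U(t)[f(\lambda\,\cdot)](x)=[U(\lambda^2t)f](\lambda x),\qquad\lambda>0.
\end{equation}

\subsection{Sufficiency}
Assume~\eqref{adm}. As $\beta\le1$ and $q<\infty$, we have $q\ge2$, $r>2$ and $0\le s<d/2$. By density we may suppose that $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. Choose a smooth real $\psi$, supported in $[1/2,2]$, with $\sum_{k\in\mathbb{Z}}\psi(2^{-k}\rho)=1$ for $\rho>0$, and let $\Pi_k$ be the Fourier multiplier with symbol $\psi(2^{-k}|\xi|)$.

The operators $U(t)\Pi_0^2$ are uniformly bounded on $L^2$. By Proposition~\ref{decay}, applied to $\psi^2$, they map $L^1$ to $L^\infty$ with norm $O((1+|t|)^{-\beta})$. Riesz--Thorin interpolation and~\eqref{adm} give
$$
\|U(t)\Pi_0^2\|_{L^{q'}\to L^q}\lesssim(1+|t|)^{-\beta(1-2/q)}\le|t|^{-2/r}.
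$$
Convolution with $|t|^{-2/r}$ maps $L^{r'}(\R)$ to $L^r(\R)$. For $2<r<\infty$ this is the Hardy--Littlewood--Sobolev inequality~\cite[Proposition 7.8]{MS}, and for $r=\infty$ it is trivial. Therefore the operator $Tf(\cdot,t):=U(t)\Pi_0f$ satisfies
$$
\|TT^*F\|_{L^r_tL^q_x}=\Big\|\int U(t-\tau)\Pi_0^2F(\cdot,\tau)\,d\tau\Big\|_{L^r_tL^q_x}\lesssim\|F\|_{L^{r'}_tL^{q'}_x},
$$
and so $T$ is bounded from $L^2$ to $L^r_tL^q_x$. Rescaling by~\eqref{scale}, we find that
$$
\|U(t)\Pi_kf\|_{L^r_tL^q_x}\lesssim2^{ks}\|\widehat f\,\|_{L^2(2^{k-1}\le|\xi|\le2^{k+1})},\qquad k\in\mathbb{Z}.
$$
Finally, we use the Littlewood--Paley inequality $\|g\|_{L^q}\lesssim\|(\sum_k|\Pi_kg|^2)^{1/2}\|_{L^q}$, valid for $1<q<\infty$ (see~\cite[Chapter 8]{MS}). Together with the triangle inequality in $L^{r/2}_tL^{q/2}_x$, it yields
$$
\|U(t)f\|_{L^r_tL^q_x}^2\lesssim\sum_{k\in\mathbb{Z}}\|U(t)\Pi_kf\|_{L^r_tL^q_x}^2\lesssim\|f\|_{\dot H^s}^2.
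$$

\subsection{Necessity}
Assume~\eqref{str}. If $f$ is replaced by $f(\lambda\,\cdot)$, then by~\eqref{scale} the two sides are multiplied by $\lambda^{-d/q-2/r}$ and $\lambda^{s-d/2}$. This forces the value of $s$ in~\eqref{adm}.

Write $\Sigma(\xi):=\xi_1|\xi|$. For small $\delta>0$ we will exhibit a parallelepiped $\Omega=\zeta+A[-1,1]^d$, lying in a fixed compact subset of $\R^d\setminus\{0\}$, and a vector $\nu$ such that
\begin{equation}\label{flat}
|\det A|\sim\delta^\beta,\qquad\Sigma(\zeta+h)=\Sigma(\zeta)+\nu\cdot h+O(\delta)\quad\text{for }\zeta+h\in\Omega.
\end{equation}
Given this, take $\widehat f=\chi_\Omega$, so that $\|f\|_{\dot H^s}\sim\delta^{\beta/2}$. If $|t|\le c\delta^{-1}$ and $|A^{\top}(x+t\nu)|\le c$, with $c>0$ a small constant, then the phase $x\cdot\xi+t\Sigma(\xi)$ varies by at most $1$ over $\Omega$, and hence $|U(t)f(x)|\gtrsim\delta^\beta$. For each such $t$, these points $x$ form a set of measure $\sim\delta^{-\beta}$. Thus~\eqref{str} implies
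$$
\delta^{\beta-\beta/q-1/r}\lesssim\delta^{\beta/2},
$$
and letting $\delta\to0$ gives the inequality in~\eqref{adm}.

It remains to choose $\Omega$. When $d\ge3$ we take $\Omega=[-\delta,\delta]\times[1,2]^{d-1}$ and $\nu=0$, noting that $\Sigma=O(\delta)$ on $\Omega$. When $d=2$ we have
$$
\nabla^2\Sigma(\xi)=\frac1{|\xi|^3}\begin{bmatrix}2\xi_1^3+3\xi_1\xi_2^2&\xi_2^3\\ \xi_2^3&\xi_1^3\end{bmatrix},
$$
so Taylor's formula at $\zeta=(1,\sqrt2)$ reads
$$
\Sigma(\zeta+h)=\Sigma(\zeta)+\nabla\Sigma(\zeta)\cdot h+\frac{(2\sqrt2\,h_1+h_2)^2}{6\sqrt3}+O(|h|^3).
$$
Therefore~\eqref{flat} holds with $\nu=\nabla\Sigma(\zeta)$ and
$$
\Omega=\big\{\zeta+h\,:\,|h_1|\le\delta^{1/3},\ |2\sqrt2\,h_1+h_2|\le\delta^{1/2}\big\},
$$
a parallelogram of area $4\delta^{5/6}$. Theorem~\ref{main} is proved. \qed

\end{document}
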